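\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BF}{{\mathbb F}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\rH}{{\rm H}}
\newcommand{\rK}{{\rm K}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\x}{{\bf x}}
\newcommand{\ep}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\lps}{[\![}
\newcommand{\rps}{]\!]}

\begin{document}

\title[Symplectic structure and Galois flow]{Symplectic structure and Galois flow\\ for $\ell$-adic local systems: a short proof}
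\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Pappas on the deformation space of an $\ell$-adic local system over a projective curve: the space is symplectic, the Galois group acts conformally and its elements generate analytic flows, and the local systems that are arithmetic over a cyclotomic extension are the common critical points of the Hamiltonians of these flows. The proof uses a semilinear extension of the universal deformation to the arithmetic fundamental group and a single estimate for an operator norm.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper, we give a short proof of the theorems of Pappas \cite{Pa} on the symplectic geometry of deformations of \'etale local systems over a curve.

The classical model is the character variety of a closed oriented surface. Cup product and duality define a non-degenerate $2$-form on its smooth part. This form is closed, by a theorem of Goldman \cite{Go}, and the mapping class group preserves it. In the arithmetic version, a deformation space replaces the character variety and a Galois group replaces the mapping class group.

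Let us describe the results. Let $\ell$ be an odd prime and $X$ a smooth, projective, geometrically connected curve over a field $k$ of characteristic $\neq\ell$. Write
\[
1\to\Gamma=\pi_1(\bar X)\to\Pi=\pi_1(X)\to G_k\to 1
\]
for the sequence of \'etale fundamental groups. Let $\O$ be the ring of integers of a finite extension $E$ of $\Q_\ell$, with residue field $\BF$. Fix a continuous representation $\rho_0:\Pi\to\GL_d(\BF)$, with $d\geq2$ prime to $\ell$, whose restriction $\bar\rho_0$ to $\Gamma$ is absolutely irreducible. Fix also a continuous lift $\ep:\Pi\to\O^\times$ of $\det\rho_0$. Let $A$ be the universal deformation ring of $\bar\rho_0$ with determinant $\ep$, and $\calD$ its rigid generic fiber. The group $G_k$ acts on both.

We prove that the cup product pairing on the tangent module of $A$ is a closed non-degenerate $2$-form $\omega$, defined over $\O$, and that
\[
\sigma(\omega)=\chi(\sigma)\,\omega\qquad(\sigma\in G_k),
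\]
where $\chi$ is the cyclotomic character (Theorem \ref{thm:sympl}). The iterates of a fixed power of $\sigma$ interpolate to an analytic flow on each closed polydisk in $\calD$, and these flows come from one vector field $X_\sigma$ on $\calD$ (Theorem \ref{thm:flow}). The common zeros of the $X_\sigma$ are exactly the representations that extend to the fundamental group of $X$ over a finite extension of $k$ (Theorem \ref{thm:crit}). If $\sigma$ fixes $k_\infty=k(\zeta_{\ell^\infty})$, then $X_\sigma$ has a Hamiltonian $V_\sigma\in\sO(\calD)$. The common critical points of the $V_\sigma$ are exactly the representations that extend over a finite extension of $k_\infty$ (Theorem \ref{thm:ham}).

These are Theorems 5.5.2, 6.2.1, 6.2.3 and 6.3.1 of \cite{Pa}, with the accompanying Propositions 6.1.1, 6.2.2 and Corollaries 6.2.4, 6.3.4. We use no result of that paper. One auxiliary formula there needs a correction, explained in Remark \ref{rem:constant}. The volume class and the vanishing cycles of \cite{Pa} are separate constructions, which do not enter these theorems, and we do not discuss them.

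The proof has two steps. The first is to extend the universal representation of $\Gamma$ to a \emph{semilinear} representation $g\mapsto h_g$ of $\Pi$. A uniqueness argument constructs $h$ and the Galois action on $A$ together, and compactness makes both continuous. At a Galois fixed point, $h$ specializes to the required representation of $\Pi$. Moreover $\theta=dh\cdot h^{-1}$ is a cocycle on all of $\Pi$, so the form
\[
\omega=\tfrac12\int\Tr(\theta\cup\theta)
\]
obeys the transformation law above by construction. In \cite{Pa}, continuity, extension and the transformation law have separate proofs, and $\omega$ is defined through $\rK_2$ and identified by computing the Steinberg extension of square-zero algebras. We need no $\rK$-theory, except in \S\ref{ss:K2}, where we check that the two definitions of $\omega$ agree.

The second step is to observe that $G_k$ acts on the functions on a closed polydisk continuously \emph{for the operator norm}. Near the identity we then have $X_\sigma=\log\sigma$ and $\sigma=\exp X_\sigma$ in a Banach algebra. The flow, its fixed points and its continuity in $\sigma$ can be read off from these two formulas. This replaces the power series estimates and the differential equation in \cite[\S 1.1, \S 1.2, \S 7]{Pa}.

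The individual tools have a history. The identity that makes $\omega$ closed is known as the Polyakov--Wiegmann formula. It is the basis of Weinstein's version \cite{We} of Karshon's proof \cite{Ka} of Goldman's theorem, and we only transfer that argument to continuous cochains. Other approaches use Chern--Weil theory \cite{BL} or, in the $\ell$-adic case, derived analytic geometry \cite{An,Pr}. The Galois action on $A$ is that of de Jong \cite{dJ}. Fixing a scalar by means of the determinant is the device of \cite[Prop.~5.1.2]{Pa}; we apply it once, over $A$, instead of at each fixed point. Interpolation of iterates by an operator series is due to Poonen \cite{Po}, following Bell, and Litt \cite{Li} applied such interpolation to bound the periods of arithmetic points of deformation spaces. Logarithms of Galois operators go back to Sen \cite{Se}. In one variable, the vector field whose zeros are the periodic points is Lubin's Lie logarithm \cite{Lu}. The passage from vector fields to Hamiltonians is the usual one, as in \cite{Pa}.

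\medskip

\noindent{\bf Notations:} The data above are fixed throughout. We normalize $|\ell|=\ell^{-1}$ and let $\varpi$ be a uniformizer of $\O$. For a field $k\subset K\subset k^{\rm sep}$ we write $G_K={\rm Gal}(k^{\rm sep}/K)$. We choose a basis of $\Z_\ell(1)$, and so display Tate twists as factors $\chi(\sigma)$. Our action of $G_k$ on $A$ is the left action of the introduction of \cite{Pa}. The automorphism $\phi(\sigma)$ of \cite[\S 5.3]{Pa} is our $\sigma^{-1}$, which accounts for $\chi^{-1}$ and $-\log\chi$ in the formulas of \cite[\S 6]{Pa}.

\section{Preliminaries}

\subsection{Duality}\label{ss:duality}
As $\Gamma\neq1$, the curve has positive genus. Hence the continuous cohomology of $\Gamma$ with finite $\ell$-primary coefficients is the \'etale cohomology of $\bar X$ \cite{Fr}. We use Poincar\'e duality \cite[V.2]{Mi} in the following form. For a finite abelian $\ell$-group $M$ with trivial action, there is a natural $G_k$-equivariant trace isomorphism $\rH^2(\Gamma,M)\simeq M(-1)$. For a finite $\BF[\Gamma]$-module $W$ with continuous action, the resulting pairing of $\rH^i(\Gamma,W)$ with $\rH^{2-i}(\Gamma,W^\vee)$ is perfect.

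Passing to the limit, we attach an element $\int c\in M$ to every continuous $2$-cocycle $c$ of $\Gamma$ with values in an abelian pro-$\ell$ group $M$. This operation kills continuous coboundaries and commutes with continuous homomorphisms $M\to M'$. For $g\in\Pi$ we have
\begin{equation}\label{eq:twist}
\int c^g=\chi(g)\int c,\qquad\text{where } c^g(\gamma,\gamma')=c(g\gamma g^{-1},g\gamma'g^{-1}).
\end{equation}

\subsection{Polydisks}
Let $D$ be the open unit polydisk over $E$, with coordinates $x_1,\dots,x_m$. For $r\in\ell^\Q$ with $|\varpi|\leq r<1$, let $\bar D_r$ be the closed polydisk of radius $r$. Its ring of functions $B_r$ is a Banach algebra for the norm $\|\sum a_Ix^I\|_r=\max|a_I|r^{|I|}$, and $\sO(D)=\varprojlim_r B_r$ is a Fr\'echet algebra.

\begin{lemma}\label{lem:poincare}
A closed analytic $1$-form $\mu=\sum f_i\,dx_i$ on $D$ has a unique primitive $V\in\sO(D)$ with $V(0)=0$. It depends continuously on the $f_i$.
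\end{lemma}

\begin{proof}
Let $P_n$ be the homogeneous part of degree $n$ of $\sum x_if_i$. By closedness and Euler's identity, $V=\sum_{n\geq1}P_n/n$ is the unique formal solution. For $r<r'<1$ we have $\|P_n/n\|_r\leq n(r/r')^n\max_i\|f_i\|_{r'}$, which gives both convergence and continuity.
\end{proof}

\section{Deformations and the Galois action}

\subsection{The universal deformation}
Let $R$ be a complete Noetherian local $\O$-algebra with residue field $\BF$. By a \emph{lift} to $R$ we mean a continuous representation $\Gamma\to\GL_d(R)$ with reduction $\bar\rho_0$ and determinant $\ep|_\Gamma$. We use the following basic facts of Mazur's theory (\cite{Ma}, see also \cite[\S 3]{dJ}).
\begin{itemize}
\item[(U)] There is a lift $\rho$ to such a ring $A$ with this property: every lift to $R$ has the form $u f(\rho)u^{-1}$, with $u\equiv1\bmod\frakm_R$, for a unique local $\O$-algebra homomorphism $f:A\to R$.
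\item[(S)] A matrix commuting with the image of a lift is scalar.
\end{itemize}
The obstructions lie in $\rH^2(\Gamma,\Ad^0\bar\rho_0)$, where $\Ad^0$ denotes the matrices of trace zero. Since $\ell\nmid d$, the trace form makes $\Ad^0\bar\rho_0$ self-dual, and $\rH^0(\Gamma,\Ad^0\bar\rho_0)=0$. So the obstruction group vanishes by duality, and we may identify
\[
A=\O\lps x_1,\dots,x_m\rps,\qquad \frakm=(\varpi,x_1,\dots,x_m),\qquad\calD=D.
\]
A point $\x$ of $\calD$ is a local $\O$-algebra homomorphism $\x:A\to\O_F$, with $F\subset\bar\Q_\ell$ finite over $E$. We set $\rho_\x=\x(\rho)$.

\subsection{The semilinear extension}

\begin{prop}\label{prop:h}
For each $g\in\Pi$ there is a unique pair consisting of a local $\O$-algebra endomorphism $\phi_g$ of $A$ and a matrix $h_g\in\GL_d(A)$ such that
\begin{equation}\label{eq:h}
\begin{gathered}
\rho(g\gamma g^{-1})=h_g\,\phi_g(\rho(\gamma))\,h_g^{-1}\quad\text{for all }\gamma\in\Gamma,\\
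h_g\bmod\frakm=\rho_0(g),\qquad\det h_g=\ep(g).
\end{gathered}
\end{equation}
The elements $h_g$ and $\phi_g(x_i)$ are continuous in $g$. For $g,g'\in\Pi$ and $\gamma\in\Gamma$,
\begin{equation}\label{eq:cocycle}
\phi_{gg'}=\phi_g\phi_{g'},\qquad h_{gg'}=h_g\,\phi_g(h_{g'}),\qquad \phi_\gamma=\id,\qquad h_\gamma=\rho(\gamma).
\end{equation}
\end{prop}

\begin{proof}
Choose $h\in\GL_d(A)$ reducing to $\rho_0(g)$. Then $\gamma\mapsto h^{-1}\rho(g\gamma g^{-1})h$ is a lift. By (U) and (S), the first two conditions can be met, and they determine $\phi_g$ uniquely and $h_g$ up to a scalar in $1+\frakm$. The $d$-th power map is bijective on $1+\frakm$, so exactly one scalar gives the right determinant.

The pairs $(\phi_g\phi_{g'},h_g\phi_g(h_{g'}))$ and $(\id,\rho(\gamma))$ satisfy \eqref{eq:h} for $gg'$ and for $\gamma$. Uniqueness gives \eqref{eq:cocycle}. Finally, the conditions \eqref{eq:h} define a closed subset of the profinite space $\Pi\times\GL_d(A)\times\frakm^{\oplus m}$ of triples $(g,h_g,(\phi_g(x_i))_i)$. Its projection to $\Pi$ is a continuous bijection, hence a homeomorphism.
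\end{proof}

Thus $\phi$ is a continuous action of $G_k=\Pi/\Gamma$ on $A$. We write $\sigma$ for $\phi_g$ when $g$ maps to $\sigma\in G_k$.

\begin{prop}\label{prop:fixed}
Let $\x:A\to\O_F$ be a point and $k\subset K\subset k^{\rm sep}$. If $\x$ is fixed by $G_K$, then $\rho_\x$ extends to a continuous representation $\pi_1(X_K)\to\GL_d(\O_F)$ which deforms $\rho_0$ and has determinant $\ep$. Conversely, if $\rho_\x$ has any extension $\pi_1(X_K)\to\GL_d(\bar\Q_\ell)$, then $\x$ is fixed by $G_K$.
\end{prop}

\begin{proof}
If $\x\circ\sigma=\x$ for all $\sigma\in G_K$, then $g\mapsto\x(h_g)$ is the required extension, by \eqref{eq:cocycle}.

Conversely, suppose an extension exists, and let $\sigma\in G_K$. By \eqref{eq:h}, $\rho_{\x\circ\sigma}$ and $\rho_\x$ are conjugate by a matrix $u$ over a finite extension $F'$ of $F$. Scale $u$ so that it is integral with non-zero reduction. This reduction commutes with $\bar\rho_0$, so it is scalar, and we may assume it is $1$. The uniqueness in (U), for $R=\O+\frakm_{F'}$, gives $\x\circ\sigma=\x$.
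\end{proof}

\section{The symplectic structure}

\subsection{A cocycle on $\GL_d$}
Let $R$ be a commutative $\O$-algebra. For $a,b\in\GL_d(R)$, define differential forms over $\O$ by
\[
w(a,b)=\tfrac12\Tr(a^{-1}da\cdot db\,b^{-1}),\qquad\eta(a)=\Tr((a^{-1}da)^3).
\]
The map $a\mapsto da\,a^{-1}$ is a $1$-cocycle for the adjoint action, and $2w$ is the trace of its cup square. So $w$ is a $2$-cocycle. The next lemma is the classical identity used in \cite{We}.

\begin{lemma}\label{lem:PW}
We have $6\,dw(a,b)=\eta(a)-\eta(ab)+\eta(b)$.
\end{lemma}

\begin{proof}
Put $\alpha=a^{-1}da$ and $\beta=db\,b^{-1}$. Then $d\alpha=-\alpha^2$ and $d\beta=\beta^2$, so $2\,dw(a,b)=-\Tr(\alpha^2\beta+\alpha\beta^2)$. Also $(ab)^{-1}d(ab)=b^{-1}(\alpha+\beta)b$. The trace of a product of three matrices of $1$-forms is cyclically invariant, and therefore
\[
\eta(ab)=\Tr((\alpha+\beta)^3)=\eta(a)+\eta(b)+3\Tr(\alpha^2\beta+\alpha\beta^2).\qedhere
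\]
\end{proof}

\subsection{The $2$-form}
Let $\Omega^i$ be the finite free $A$-module of continuous $i$-forms of $A$ over $\O$, and $T$ the module of continuous $\O$-derivations of $A$. Let $g\in\Pi$ act on matrices of forms by $M\mapsto h_g\phi_g(M)h_g^{-1}$. By \eqref{eq:cocycle},
\[
\theta(g)=dh_g\cdot h_g^{-1}
\]
is a continuous $1$-cocycle on $\Pi$. Hence $c=\frac12\Tr(\theta\cup\theta)$ is a continuous $2$-cocycle on $\Pi$ with values in $\Omega^2$. On $\Gamma$ it equals $w(\rho(\gamma),\rho(\gamma'))$. We set
\[
\omega=\int c|_\Gamma\in\Omega^2 .
\]

Evaluating $\theta|_\Gamma$ on $u\in T$ gives the cocycle $\theta_u=u(\rho)\rho^{-1}$, which has trace zero because $\det\rho$ is constant. The map $u\mapsto[\theta_u]$ is the usual identification of tangent vectors with classes in $\rH^1(\Gamma,\Ad^0\rho)$. The cup product pairing on $T$ is
\[
\langle u,v\rangle=\int\Tr(\theta_u\cup\theta_v)\in A.
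\]

\begin{thm}\label{thm:sympl}
The form $\omega$ is closed and non-degenerate over $A$. We have $\omega(u,v)=\langle u,v\rangle$ for $u,v\in T$, and $\sigma(\omega)=\chi(\sigma)\omega$ for $\sigma\in G_k$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:PW}, $6\,dc|_\Gamma$ is the coboundary of the continuous cochain $\eta\circ\rho$. So $6\,d\omega=0$. Since $\Omega^3$ is torsion free, $d\omega=0$, also when $\ell=3$.

By definition $\omega(u,v)=\frac12(\langle u,v\rangle-\langle v,u\rangle)$. This is $\langle u,v\rangle$, because the cup product is graded commutative and the trace form is symmetric. Applied to the dual numbers over $\BF$, (U) says that $T/\frakm T\to\rH^1(\Gamma,\Ad^0\bar\rho_0)$ is bijective. The reduction of $\omega$ modulo $\frakm$ is thus the Poincar\'e pairing on this group, which is perfect. Hence the determinant of $\omega$ is a unit of $A$.

A cohomology class of $\Gamma$ which is restricted from $\Pi$ is invariant under $\Pi$. So $(c|_\Gamma)^g$ and $\phi_g\circ c|_\Gamma$ are cohomologous, and \eqref{eq:twist} gives $\phi_g(\omega)=\chi(g)\omega$.
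\end{proof}

\subsection{Comparison with the definition through $\rK_2$}\label{ss:K2}
This paragraph is not used later. Let $R=A/\frakm^n$. The Steinberg extension is the universal central extension of $\SL(R)$, and its kernel is $\rK_2(R)$ \cite[\S 5]{Mil}. Pull back its class by $\rho\oplus\ep^{-1}$ and apply $\int$ to obtain $\kappa_n\in\rK_2(R)$. The form of \cite{Pa} is $\varprojlim_n d\log\kappa_n$, where $d\log\{f,g\}=f^{-1}df\wedge g^{-1}dg$. We represent an extension with section $s$ by the cocycle $s(a)s(b)s(ab)^{-1}$; the opposite convention changes the sign of $\kappa_n$.

\begin{prop}
We have $\omega=\varprojlim_n d\log\kappa_n$.
\end{prop}

\begin{proof}
The cocycle $w$ defines a central extension of $\SL(R)$ by $\Omega^2_{R/\O}$. It is the push-out of the Steinberg extension along some $\lambda:\rK_2(R)\to\Omega^2_{R/\O}$. The symbol $\{f,g\}$ is the commutator of lifts of $a={\rm diag}(f,f^{-1},1)$ and $b={\rm diag}(g,1,g^{-1})$ \cite[\S 8]{Mil}. Hence
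\[
\lambda\{f,g\}=w(a,b)-w(b,a)=f^{-1}df\wedge g^{-1}dg.
\]
Symbols generate $\rK_2$ of a local ring \cite{St}, so $\lambda=d\log$. Since $d\ep=0$, the pull-backs of $w$ by $\rho\oplus\ep^{-1}$ and by $\rho$ coincide. Now apply $\int$.
\end{proof}

The formula $\omega=\int w(\rho,\rho)$ and this comparison do not require $\ell\nmid d$. Since the forms $d\log\{f,g\}$ are closed, $\omega$ is closed without that hypothesis too, as is stated in \cite[Thm.~5.5.2(1)]{Pa}.

\section{The Galois flow}

\subsection{Operator norms}
We also write $\|\ \|_r$ for the operator norm on the Banach algebra ${\rm End}(B_r)$ of bounded $E$-linear maps. Fix $N\geq1$ such that $\sigma^N$ acts trivially on the finite ring $A/\frakm^2$ for all $\sigma\in G_k$.

\begin{lemma}\label{lem:norm}
The action of $G_k$ on $A$ extends to an action on $B_r$ by isometric algebra automorphisms. The map $G_k\to{\rm End}(B_r)$ is continuous for the operator norm, and $\|\sigma^{N\ell^j}-1\|_r\leq r^{j+1}$ for all $\sigma\in G_k$ and $j\geq0$.
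\end{lemma}

\begin{proof}
Elements of $\frakm^n$ have norm at most $r^n$. So the substitution $x_i\mapsto\sigma(x_i)$ has norm at most $1$ on $B_r$, and so does its inverse. Suppose that $\sigma\equiv\id\bmod\frakm^n$. Changing the factors of a monomial one at a time gives $\|\sigma(x^I)-x^I\|_r\leq r^{n-1}r^{|I|}$, that is,
\[
\|\sigma-1\|_r\leq r^{n-1}.
\]
These $\sigma$ form an open subgroup by Proposition \ref{prop:h}, and $\|\sigma-\tau\|_r=\|\tau^{-1}\sigma-1\|_r$. This proves continuity, and the last assertion for $j=0$. If $\|\Delta\|_r\leq r$, then $\|(1+\Delta)^\ell-1\|_r\leq r\|\Delta\|_r$ by the binomial theorem, since $|\ell|\leq r$. Induction on $j$ completes the proof.
\end{proof}

\subsection{The flow}
As $\ell$ is odd, the series $\log$ and $\exp$ have their usual properties in the following range: if $\|u-1\|_r\leq\ell^{-1}$, then $\log u$ is defined and continuous in $u$, $\|\log u\|_r\leq\ell^{-1}$, and $u^n=\exp(n\log u)$ for all $n\in\Z$. For each $r$, choose $j=j(r)$ with $r^{j+1}\leq\ell^{-1}$. We write $\iota_Y$ for contraction with a vector field $Y$, and $L_Y$ for the Lie derivative.

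\begin{thm}\label{thm:flow}
For every $\sigma\in G_k$, the formula
\begin{equation}\label{eq:X}
X_\sigma f=\lim_{n\to\infty}\frac{\sigma^{n!}f-f}{n!}
\end{equation}
defines an analytic vector field on $\calD$, with the following properties.
\begin{itemize}
\item[1)] For each $r$, the operators $\exp(tNX_\sigma)$ define a rigid analytic map
\[
\{t:|t|\leq\ell^{-j(r)}\}\times\bar D_r\to\bar D_r,\qquad(t,\x)\mapsto\psi^t(\x).
\]
We have $\psi^{t+t'}=\psi^t\psi^{t'}$, and $\psi^n$ is the automorphism induced by $\sigma^{nN}$ for every integer $n$ with $|n|\leq\ell^{-j(r)}$.
\item[2)] The map $\sigma\mapsto X_\sigma\in{\rm End}(B_r)$ is continuous, and $X_{\gamma\sigma\gamma^{-1}}=\gamma X_\sigma\gamma^{-1}$ for $\gamma\in G_k$.
\item[3)] $d(\iota_{X_\sigma}\omega)=L_{X_\sigma}\omega=\log(\chi(\sigma))\,\omega$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $r$ and put $M=N\ell^j$. By Lemma \ref{lem:norm}, we can define on $B_r$
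\[
X_\sigma=M^{-1}\log(\sigma^M).
\]
This is continuous in $\sigma$, and $\sigma^n=\exp(nX_\sigma)$ whenever $M\mid n$. Formula \eqref{eq:X} follows. It shows that the definitions for different $r$ are compatible, and it gives the conjugation formula in (2).

Since $\|\ell^jNX_\sigma\|_r\leq\ell^{-1}$, the map $\Psi(f)=\exp(tNX_\sigma)f$ is a bounded linear map from $B_r$ to the functions on $\{|t|\leq\ell^{-j}\}\times\bar D_r$. At $t=n\in\ell^j\Z$ it specializes to the ring homomorphism $\sigma^{nN}$. So the coefficient of each $x^I$ in $\Psi(fg)-\Psi(f)\Psi(g)$ is an analytic function of $t$ with infinitely many zeros in a closed disk, and it vanishes by Strassmann's theorem. Thus $\Psi$ is a homomorphism of affinoid algebras, and it defines the map in (1). The group law is that of the exponential. The terms linear in $t$ in $\Psi(fg)=\Psi(f)\Psi(g)$ show that $X_\sigma$ is a derivation. Being continuous, it is the analytic vector field $\sum X_\sigma(x_i)\,\partial/\partial x_i$.

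By the product rule and the continuity of $d$, the limit \eqref{eq:X} applied to a differential form is its Lie derivative. Hence
\[
L_{X_\sigma}\omega=\lim_{n\to\infty}\frac{\chi(\sigma)^{n!}-1}{n!}\,\omega=\log(\chi(\sigma))\,\omega.
\]
Now (3) follows from $d\omega=0$ and Cartan's formula $L_Y=d\iota_Y+\iota_Yd$.
\end{proof}

\subsection{The critical set}

\begin{thm}\label{thm:crit}
Let $k\subset K\subset k^{\rm sep}$ and let $\x:A\to\O_F$ be a point of $\calD$. The following are equivalent.
\begin{itemize}
\item[a)] $X_\sigma$ vanishes at $\x$ for all $\sigma\in G_K$.
\item[b)] $\rho_\x$ extends to $\pi_1(X_{K'})\to\GL_d(\bar\Q_\ell)$ for some finite extension $K'/K$.
\item[c)] There is such an extension which is continuous, takes values in $\GL_d(\O_F)$, deforms $\rho_0$ and has determinant $\ep$.
\end{itemize}
If $K$ is a finite field, it suffices to take for $\sigma$ in {\rm (a)} the Frobenius of $K$.
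\end{thm}

\begin{proof}
We may take $K'/K$ separable, since a purely inseparable extension does not change $\pi_1$. By Proposition \ref{prop:fixed}, each of (b) and (c) says that an open subgroup of $G_K$ fixes $\x$. If this holds and $\sigma\in G_K$, then $\x\circ\sigma^{n!}=\x$ for large $n$. So $\x\circ X_\sigma=0$ by \eqref{eq:X}.

Conversely, assume (a) and choose $r$ with $\x\in\bar D_r$. By Lemma \ref{lem:norm}, the $\sigma\in G_K$ with $\|\sigma-1\|_r\leq\ell^{-1}$ form an open subgroup. For these we have $X_\sigma=\log\sigma$ on $B_r$, and therefore
\[
\x\circ\sigma=\x\circ\exp(X_\sigma)=\x.
\]
If $K$ is finite and $X_\sigma$ vanishes at $\x$ for the Frobenius $\sigma$, then $\sigma^M=\exp(MX_\sigma)$ fixes $\x$. So does the closed subgroup that it generates, which is open in $G_K$.
\end{proof}

\subsection{Hamiltonians}
Put $H=G_{k_\infty}=\ker\chi$. For $\sigma\in H$, the form $\iota_{X_\sigma}\omega$ is closed by Theorem \ref{thm:flow}(3). Lemma \ref{lem:poincare} gives a unique $V_\sigma\in\sO(\calD)$ with
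\[
dV_\sigma=\iota_{X_\sigma}\omega,\qquad V_\sigma(0)=0.
\]
The flow of $\sigma$ preserves $V_\sigma$, since $X_\sigma V_\sigma=\omega(X_\sigma,X_\sigma)=0$. The Poisson bracket of two such functions is $\{V_\sigma,V_\tau\}=\omega(X_\sigma,X_\tau)$.

\begin{thm}\label{thm:ham}
The map $\sigma\mapsto V_\sigma$ extends to a continuous $\Z_\ell$-linear map $\Z_\ell\lps H\rps\to\sO(\calD)$. Moreover:
\begin{itemize}
\item[1)] $\chi(\gamma)V_{\gamma\sigma\gamma^{-1}}=\gamma V_\sigma-(\gamma V_\sigma)(0)$ for $\gamma\in G_k$ and $\sigma\in H$.
\item[2)] $\iota_{[X_\sigma,X_\tau]}\omega=-d\{V_\sigma,V_\tau\}$ for $\sigma,\tau\in H$.
\item[3)] A point $\x$ is critical for all the $V_\sigma$ if and only if $\rho_\x$ extends to $\pi_1(X_{K'})$ for some finite extension $K'/k_\infty$. The extension can be chosen as in Theorem \ref{thm:crit}{\rm (c)}.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm:flow}(2) and Lemma \ref{lem:poincare}, $\sigma\mapsto V_\sigma$ is continuous. As a map from the profinite group $H$ to $B_r$, it is therefore a uniform limit of locally constant maps. A locally constant map extends linearly and continuously to $\Z_\ell\lps H\rps$ with the same supremum norm, so these extensions converge uniformly. The limits for different $r$ are compatible, because $\Z_\ell[H]$ is dense in $\Z_\ell\lps H\rps$.

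The two sides of (1) vanish at $0$. They have the same differential, since
\[
\gamma(\iota_{X_\sigma}\omega)=\iota_{\gamma X_\sigma\gamma^{-1}}(\gamma\omega)=\chi(\gamma)\,\iota_{X_{\gamma\sigma\gamma^{-1}}}\omega.
\]
For (2), we use $L_{X_\sigma}\omega=0$ to get
\[
\iota_{[X_\sigma,X_\tau]}\omega=L_{X_\sigma}(\iota_{X_\tau}\omega)=d(X_\sigma V_\tau)=d\big(\omega(X_\tau,X_\sigma)\big).
\]
Finally, $dV_\sigma$ and $X_\sigma$ have the same zeros because $\omega$ is non-degenerate. So (3) is Theorem \ref{thm:crit} for $K=k_\infty$.
\end{proof}

\begin{Remark}\label{rem:constant}
In \cite[Thm.~6.3.1(1)]{Pa}, with the same normalization $V_\sigma(0)=0$, property (1) is written without the factor $\chi(\gamma)$ and without the constant. The factor disappears if $V_\sigma$ is regarded as an element of $\sO(\calD)(-1)$, in accordance with the twist carried by $\omega$. The constant vanishes if the origin is fixed by $G_k$. For an arbitrary origin it has to be kept, since the flows determine only the differentials $dV_\sigma$. Indeed, if (1) held without it for every choice of origin, then $\gamma V_\sigma-V_\sigma$ would vanish at every $E$-point of $\calD$, and every $V_\sigma$ would be invariant under all of $G_k$.
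\end{Remark}

\end{document}
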